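# Bandits with Switching Costs Can Be Played Nearly Optimally

Claude

*Autonomous unpublished manuscript*

**Abstract.** When moving between alternatives costs money or time, no index rule solves the multi-armed bandit problem, and earlier algorithms guarantee only constant factors. We give efficient polynomial-time approximation schemes for arbitrary finite Markov arms with arm-specific setups. The factor is $1-\varepsilon$ for discounted rewards with switching delays and $1+\varepsilon$ for cost minimization with switching costs. The second result improves Li and Liu's constant factor for the Markov game with unit switching cost. When rewards and costs are both present, we lose at most an $\varepsilon$ fraction of the gross reward of an optimal policy. The proofs use the real-option accounting of Kleinberg, Waggoner and Weyl.

## 1 Introduction

Banks and Sundaram (1994) proved that the Gittins index theorem does not survive a cost of switching between arms, even a constant one. Their result rules out one form of solution. It leaves open whether a nearly optimal policy can be found without solving a dynamic program exponential in the number of arms. We show that it can.

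Switching penalties arise when a worker changes employers or a factory retools, and Jun (2004) surveys a long literature on them. Asawa and Teneketzis (1996) give an index that partly characterizes optimal play, and Niño-Mora (2008) computes it quickly. Guha and Munagala (2013) obtain constant factors for martingale arms with a budget on switching. The closest work is that of Li and Liu (2022), who add switching costs to the Markov game of Dumitriu, Tetali and Winkler (2003) and obtain a constant factor. General methods for selecting among decision processes also give constant factors (Bowers, Lindgren and Waggoner 2025; Chawla, Christou and Dang 2025). To our knowledge no approximation scheme was known, even for equal switching costs.

Our starting point is the analysis of the Dutch auction by Kleinberg, Waggoner and Weyl (2016, henceforth KWW). Building on Weber (1992), they treat a costly investigation as a call option. Its value and strike price bound what any procedure can extract from it, however that procedure interleaves it with other activity. These bounds remain valid when switching is costly, although ranking by strike price is no longer optimal. We use them to decide which opportunities can be discarded and which can be optimized separately.

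Section 2 sets out this accounting, and Section 3 notes that exact optimization is NP-hard. Section 4 gives our main result. A descending price removes all but a bounded amount of opportunity, after which a constant number of visits to each arm suffices. Section 5 uses covered call values to obtain a relative guarantee for cost minimization.

Once visits are bounded, we round arms to finitely many types and bundle the small ones. This step follows the approach of Bhalgat, Goel and Khanna (2011), Li and Yuan (2013) and Fu, Li and Xu (2018), in whose problems an item is not resumed after it is left. Our guarantee for objectives of mixed sign has the form used by Sviridenko, Vondrák and Ward (2017). Longer proofs are in the appendices.

## 2 Preliminaries

### 2.1 Model

There are $n$ independent arms. Arm $i$ is a finite Markov chain that starts at $o_i$ and moves only when played. A play in state $s$ earns $r(s)\ge0$ and costs $c(s)\ge0$. It then *ends* the whole game with probability $q(s)$, and moves the arm to $s'$ with probability $P(s,s')$, where $\sum_{s'}P(s,s')=1-q(s)$. Some states may be *dead*, meaning that they cannot be played. From any state, an arm played as long as possible almost surely dies or ends the game.

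A *visit* to arm $i$ is a setup followed by consecutive plays of that arm. The setup costs $a_i\ge0$ and ends the game with probability $d_i<1$. Initially no arm is set up. The player sees all states, may randomize and may quit. All data are explicitly given rationals.

Write $R(\pi)$ and $C(\pi)$ for the expected reward and cost of a policy $\pi$, including setups. Its *value* is $R(\pi)-C(\pi)$. A visit with no plays can be replaced by a private coin toss, so we consider only policies that take finitely many steps in expectation.

Discounting by $\beta<1$ is the case $q\equiv1-\beta$. A switching delay of $\Delta_i$ periods is then $d_i=1-\beta^{\Delta_i}$.

An *efficient scheme* is a randomized algorithm that, given an instance and $\varepsilon>0$, chooses each move in time $f(\varepsilon)$ times a fixed polynomial in the input length.

### 2.2 Real options

The *$\lambda$-profit* of an arm is its rewards less its costs, less a further $\lambda$ if it ends the game. Let $g_\lambda(s)$ be the largest expected $\lambda$-profit of a possibly empty run of plays from $s$. It is zero at dead states, and is the unique solution of
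$$g_\lambda(s)=\Big(r(s)-c(s)-\lambda q(s)+\sum_{s'}P(s,s')g_\lambda(s')\Big)^+ \tag{1}$$
at the others. It can be computed by linear programming. Before the setup is paid, the option is worth
$$G_\lambda(s)=\big((1-d_i)g_\lambda(s)-a_i-\lambda d_i\big)^+ .$$
Put $\Gamma(\lambda)=\sum_iG_\lambda(o_i)$. The three lemmas of this section adapt known facts. The first goes back to Whittle's (1980) retirement option.

**Lemma 1.** *Suppose $\lambda\ge0$ or $d_i=0$. Under any policy, the expected future $\lambda$-profit of arm $i$ in state $s$ is at most $g_\lambda(s)$, and at most $G_\lambda(s)$ if the arm is not being visited. Each bound, if positive, is attained by playing until $g_\lambda$ first vanishes.*

*Proof.* Add to the arm's accumulated profit the value of $g_\lambda$ during visits and of $G_\lambda$ between them, or zero once it has ended the game. By (1) and $0\le G_\lambda\le g_\lambda$, the sum is a supermartingale. Under the stated rule it is a martingale and the added term finishes at zero. ∎

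To *ghost* an arm is to stop using it, show the policy a private simulation of it, and quit if the simulation ends the game. The policy's observations keep their law. Ghosting therefore removes that arm's future rewards and costs and changes no other expected reward or cost.

The next lemma is the posted-price argument of Samuel-Cahn (1984), which KWW apply to search.

**Lemma 2.** *For $\lambda\ge0$, every policy has value at most $\lambda+\Gamma(\lambda)$. For any set $A$ of arms, an explicit policy using only $A$ has value at least $\min\{\lambda,\sum_{i\in A}G_\lambda(o_i)\}$.*

*Proof.* Value is $\lambda\Pr(\text{end})$ plus total expected $\lambda$-profit, which gives the first claim. For the second, visit in turn each arm of $A$ with $G_\lambda(o_i)>0$, as in Lemma 1. Each is reached with probability at least $1-\Pr(\text{end})$. The value is thus at least $\lambda\Pr(\text{end})+(1-\Pr(\text{end}))\sum_{i\in A}G_\lambda(o_i)$. ∎

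The *cost problem* is the case with $r\equiv0$, $d\equiv0$, no dead states and no quitting. Here $g_{-\theta}$ values an arm when ending the game wins a prize $\theta$. It is continuous and nondecreasing in $\theta$.

**Definition 1.** In the cost problem, the *strike prices* of a state and of an unopened arm are
$$\sigma(s)=\max\{\theta\ge0:g_{-\theta}(s)=0\},\qquad \sigma_i=\max\{\theta\ge0:G_{-\theta}(o_i)=0\}.$$
The *covered call value* $\kappa$ of a play of arm $i$ is the maximum of $\sigma_i$ and the strike prices of all states the arm has occupied, up to and including the one being played.

The following is the cost form of KWW's amortization lemma; see also Dumitriu, Tetali and Winkler (2003).

**Lemma 3.** *In the cost problem, let $\kappa^*$ be the covered call value of the play that ends the game under $\pi$. Then $\mathbb E\kappa^*\le C(\pi)$.*

*Proof.* For an opened arm, consider its accumulated cost minus $g_{-\kappa}(s)$. If the arm has ended the game, subtract $\kappa$ instead. This quantity is zero after the first setup, because $\sigma_i\ge\sigma(o_i)$ and $g_{-\sigma_i}(o_i)=a_i$. Later setups can only increase it.

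A play leaves its mean unchanged: since $\kappa\ge\sigma(s)$, equation (1) holds without the positive part, by continuity if $\kappa=\sigma(s)$. An increase in $\kappa$ changes nothing, since $g_{-\kappa}(s)$ is zero before and after it. The arm's expected cost is therefore at least $\mathbb E[\kappa^*;\text{ this arm ends the game}]$. Sum over arms. ∎

## 3 Exact Optimization Is Hard

Suppose independent variables $X_i\in[0,1]$, each with three possible values, are inspected in an order of our choice, and each must be accepted or rejected on sight. The reduction of Agrawal, Sethuraman and Zhang (2020, Theorem 1) shows that computing the best expected accepted value $V^*$ is NP-hard. Choosing the order adaptively does not help (Hill 1983).

**Proposition 1.** *Computing the optimal value of a discounted bandit with equal switching costs is NP-hard. The same holds for the cost problem.*

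*Proof.* Let every setup cost $2$. The first play of arm $i$ pays $2$ and reveals $X_i$, and later plays pay $(1-\beta)X_i$. By Lemma 1 and ghosting, returns are useless. An optimal stationary policy either leaves a revealed arm at once or stays forever. The optimum thus lies in $[V^*-n(1-\beta),V^*]$.

Since $V^*$ has a known denominator of polynomial length, a $\beta$ of polynomial length lets us recover it. Quitting is never needed here, so replacing each reward $r$ by a cost $2-r$ gives the second claim. ∎

## 4 An Arbitrarily Small Loss Restores Tractability

**Theorem 1.** *There is an efficient scheme whose policy $\pi$ satisfies, for every policy $\pi^*$,*
$$R(\pi)-C(\pi)\ \ge\ (1-\varepsilon)R(\pi^*)-C(\pi^*).$$

The proof has three steps. Assume that $1/\varepsilon\ge2$ is an integer. If $\Gamma(0)=0$, quitting is optimal. Otherwise, since $\Gamma(0)-n\lambda\le\Gamma(\lambda)\le\Gamma(0)$, repeated doubling from $\Gamma(0)/(n+1)$ finds $u$ with $\Gamma(u)\ge u$ and $\Gamma(2u)<2u$. Rescale money so that $u=1$. By Lemma 2 we can earn $1$, and no policy earns more than $4$.

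Let $w(s)$ and $k(s)$ be the expected reward and cost of playing from $s$ as long as possible. The *mass* of a state of arm $i$ is $m(s)=(1-d_i)w(s)$. Set
$$M=6/\varepsilon^2,\qquad \Lambda=M^2/\varepsilon,\qquad \gamma=\varepsilon^2/(2M^2),\qquad J=1+1/\gamma .$$

**Definition 2.** An instance is *lean* if

1. $c(s)\ge\varepsilon q(s)$ for all live states and $a_i\ge\varepsilon d_i$ for all arms;
2. $k(s)\le w(s)$ for all states and $a_i<m(o_i)$ for all arms;
3. $\sum_i m(o_i)\le M$.

The first step lowers a price until the options are collectively very valuable. A small share of the arms can then guarantee that price as a fallback, and anything out of the money just above it can be discarded.

**Proposition 2.** *We can compute $\ell\ge0$ and at most $1/\varepsilon$ lean instances, in time polynomial in the input and $1/\varepsilon$, with two properties.*

*(a) A policy of value $v$ in any of them yields a policy of value at least $v+\ell$ in the original instance.*

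*(b) For every $\pi^*$, one of them has optimum at least $(1-\varepsilon)R(\pi^*)-C(\pi^*)-\ell-5\varepsilon$.*

The second step limits switching. We cut each trajectory into at most $J$ stages, so that finishing the current stage is cheap on average. A player who always finishes the stage before leaving pays for no additional setups.

**Proposition 3.** *In a lean instance, some policy within $2\varepsilon$ of optimal visits each arm at most $J$ times, and begins every visit in a state with $a_i<m(s)\le\Lambda$.*

The third step optimizes over these policies. Working backward from the last visit, we replace the arms by boundedly many standard ones.

**Proposition 4.** *For lean instances there is an efficient scheme that outputs a policy and a lower bound $v$ on its value. The bound $v$ is at least the value of any policy of the form in Proposition 3, less $\varepsilon$.*

These propositions are proved in Appendices A, B and C.

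*Proof of Theorem 1.* Apply Proposition 4 to each instance from Proposition 2, and take the largest bound $v$. Using either that policy or the one from Lemma 2, we earn at least $V=\max\{1,v+\ell\}$. The three propositions give $V\ge(1-\varepsilon)R(\pi^*)-C(\pi^*)-8\varepsilon$. As $V\ge1$,
$$(1+8\varepsilon)V\ge(1-\varepsilon)R(\pi^*)-C(\pi^*).$$
If the right side is positive, dividing it by $1+8\varepsilon$ lowers it by at most $8\varepsilon R(\pi^*)$. In either case $V\ge(1-9\varepsilon)R(\pi^*)-C(\pi^*)$. Now rescale $\varepsilon$. ∎

**Corollary 1.** *For discounted bandits with rewards in $[0,r_{\max}]$ and switching delays, an efficient scheme earns at least $1-\varepsilon$ times the optimum. With switching costs as well, it loses at most $\varepsilon r_{\max}/(1-\beta)$.*

The running time depends on $\beta$ and the $d_i$ only through their encoding lengths, so the effective horizon may be exponentially long.

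## 5 A Price Clock Gives a Relative Guarantee for Costs

**Theorem 2.** *For the cost problem there is an efficient scheme whose expected cost is at most $1+\varepsilon$ times the optimum.*

An additive guarantee does not suffice here, because rare events at very different scales may all contribute to the optimum. Covered call values separate these scales.

The *$\theta$-prefix* of an arm consists of its plays with $\kappa<\theta$. It is nonempty exactly when $\sigma_i<\theta$, and we then call the arm *open at $\theta$*. To *sweep to $\theta$* is to finish all unfinished $\theta$-prefixes, one visit each, in a fixed order of increasing $\sigma_i$.

Let $K=\lceil52/\varepsilon\rceil$. Choose a residue modulo $K$ uniformly at random, as in the shifting method of Hochbaum and Maass (1985). Let $\theta_0<\theta_1<\cdots$ be consecutive powers of two whose exponents have this residue, running from below every positive strike price to above every strike price. The clock rises because we are minimizing.

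The policy first sweeps to $\theta_0$. Then, for $j=0,1,\dots$, it runs the following phase.

1. Form the *phase problem*. Arms start in their current states, none is set up, play is confined to $\theta_{j+1}$-prefixes, and quitting is allowed at a penalty of $5\theta_{j+1}$.
2. Follow a policy for this problem whose expected cost is within $\theta_j$ of optimal, obtained from Theorem 1.
3. If that policy quits, sweep to $\theta_{j+1}$.

Each phase can imitate the plays of an optimal policy whose covered call values lie in $[\theta_j,\theta_{j+1})$. The overhead arises at the boundaries between phases. Lemma 3 bounds the total overhead over all powers of two by a constant times the optimum, and we use only one power in $K$. Appendix D gives the proof.

**Corollary 2.** *There are efficient $(1+\varepsilon)$-approximation schemes for Li and Liu's Markov game with unit switching cost, and for discounted bandits with nonnegative running costs and arm-specific switching costs.*

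*Proof.* For the first, take $a_i=1$ and let $q(s)$ be the probability of moving to the target. For the second, take $q\equiv1-\beta$. In both, a redundant setup of the arm already in use can be skipped. ∎

## 6 Conclusion

Arm-specific switching penalties destroy the index theorem, but they still allow approximation to any fixed accuracy in polynomial time. The dependence on $\varepsilon$ is a tower of exponentials, so the schemes are not practical.

Two questions remain outside our results. When costs consume nearly all rewards, Theorem 1 does not give a $1-\varepsilon$ fraction of the net value. We also do not treat general metric switching costs or games requiring several targets, for which Li and Liu obtain constant factors.

## References

- Agrawal, S., J. Sethuraman and X. Zhang (2020). On optimal ordering in the optimal stopping problem. *EC*. arXiv:1911.05096.
- Asawa, M. and D. Teneketzis (1996). Multi-armed bandits with switching penalties. *IEEE Trans. Automatic Control* 41.
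- Banks, J. and R. Sundaram (1994). Switching costs and the Gittins index. *Econometrica* 62.
- Bhalgat, A., A. Goel and S. Khanna (2011). Improved approximation results for stochastic knapsack problems. *SODA*.
- Bowers, R., E. Lindgren and B. Waggoner (2025). Combinatorial Markov search. Preprint.
- Chawla, S., D. Christou and T. Dang (2025). Commitment gap via correlation gap. Preprint.
- Dumitriu, I., P. Tetali and P. Winkler (2003). On playing golf with two balls. *SIAM J. Discrete Math.* 16.
- Fu, H., J. Li and P. Xu (2018). A PTAS for a class of stochastic dynamic programs. *ICALP*.
- Guha, S. and K. Munagala (2013). Approximation algorithms for Bayesian multi-armed bandit problems. arXiv:1306.3525.
- Hill, T. (1983). Prophet inequalities and order selection in optimal stopping problems. *Proc. AMS* 88.
- Hochbaum, D. and W. Maass (1985). Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32.
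- Itô, K. and S. Watanabe (1965). Transformation of Markov processes by multiplicative functionals. *Ann. Inst. Fourier* 15.
- Jun, T. (2004). A survey on the bandit problem with switching costs. *De Economist* 152.
- Kleinberg, R., B. Waggoner and E. G. Weyl (2016). Descending price optimally coordinates search. *EC*; full version on arXiv.
- Li, J. and D. Liu (2022). Multi-token Markov game with switching costs. *SODA*. arXiv:2107.05822.
- Li, J. and W. Yuan (2013). Stochastic combinatorial optimization via Poisson approximation. *STOC*.
- Niño-Mora, J. (2008). A faster index algorithm and a computational study for bandits with switching costs. *INFORMS J. Computing* 20.
- Samuel-Cahn, E. (1984). Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Ann. Probab.* 12.
- Sviridenko, M., J. Vondrák and J. Ward (2017). Optimal approximation for submodular and supermodular optimization with bounded curvature. *Math. Oper. Res.* 42.
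- Weber, R. (1992). On the Gittins index for multiarmed bandits. *Ann. Appl. Probab.* 2.
- Whittle, P. (1980). Multi-armed bandits and the Gittins index. *J. Royal Stat. Soc. B* 42.

# Appendix

## A Pruning

*Proof of Proposition 2.* Lower a price from $2$ in steps of $\varepsilon$. Let $\ell$ be the first positive price with $\Gamma(\ell)\ge6/\varepsilon$, or $\ell=0$ if there is none. Since $\Gamma(2)<2$, we have $\ell<2$. The price $\lambda=\ell+\varepsilon$ satisfies $\Gamma(\lambda)<6/\varepsilon$.

Suppose $\ell>0$. Each $G_\ell(o_i)$ is at most the optimum, hence at most $4$. We can therefore greedily partition the arms into $1/\varepsilon$ groups, each with $\sum G_\ell(o_i)\ge2$. By Lemma 2 each group alone can earn $\ell$. We try each group as the *reserve*. If $\ell=0$, the reserve is empty.

The *auxiliary instance* consists of the arms outside the reserve, with rewards $(1-\varepsilon)r$, play costs $c+\lambda q$ and setup costs $a_i+\lambda d_i$. Given a policy of auxiliary value $v$, follow it, and turn to the reserve when it quits. This earns at least $v+\lambda\Pr(\text{end})+\ell\Pr(\text{quit})\ge v+\ell$, which gives (a).

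Now evaluate $\pi^*$ on all arms with the auxiliary payoffs. The result lies between $(1-\varepsilon)R(\pi^*)-C(\pi^*)-\lambda$ and $4$. If $\ell>0$, some group contributes at most $4\varepsilon$ to it, and we ghost that group. This gives (b).

It remains to make each auxiliary instance lean without changing its optimum. Let $g'$ and $G'$ be its option values at price zero. Delete arms with $G'(o_i)=0$, and declare states with $g'(s)=0$ dead. By Lemma 1, ghosting at these points loses nothing.

Compute $w,k,m$ in the resulting instance. Condition 1 holds because $\lambda\ge\varepsilon$. Equation (1) gives $w-k=g'\ge0$, and together with $G'(o_i)>0$ this gives condition 2.

For condition 3, consider one visit that plays arm $i$ as long as the pruned instance allows. With the original payoffs, its expected $\lambda$-profit is
$$G'(o_i)+\frac{\varepsilon}{1-\varepsilon}\,m(o_i)\ \ge\ \varepsilon\, m(o_i).$$
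Hence $\sum_im(o_i)\le\Gamma(\lambda)/\varepsilon\le M$. ∎

## B Bounding the Number of Visits

*Proof of Proposition 3.* Draw every arm's trajectory in advance, hidden from the player.

**Stages.** Let $s_0,s_1,\dots$ be one trajectory, where play $u$ is made in state $s_u$. Set $k=w=0$ after a play that ends the game. With $0/0=0$, define
$$D_0=1,\qquad D_{u+1}=D_u\Big(1-\frac{c(s_u)}{k(s_u)}\Big).$$
Let $N_u=k(s_u)/D_u$ if $D_u>0$, and $N_u=N_{u-1}$ otherwise. The conditional mean of $k(s_{u+1})$ is $k(s_u)-c(s_u)$. It follows that $N$ is a nonnegative martingale and that $k(s_u)=N_uD_u$ almost surely. This is the multiplicative decomposition of a supermartingale (Itô and Watanabe 1965).

The *stage* of play $u$ is $\lfloor D_{u+1}/\gamma\rfloor$. It is known before the play, never increases and takes at most $J$ values. After $u\ge1$ plays, call the remaining plays in the stage of play $u-1$ *pending*.

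Each pending play $v$ has $D_{v+1}>D_u-\gamma$. The process
$$N_v(D_v-D_u+\gamma)+\sum_{u\le v'<v}c(s_{v'}),\qquad v\ge u,$$
is a martingale starting at $\gamma N_u$. Its first term is nonnegative through the end of the stage. By Fatou's lemma and $c\ge\varepsilon q$, conditional on the trajectory so far,
$$\mathbb E[\text{cost of pending plays}]\le\gamma N_u,\qquad \Pr(\text{a pending play ends the game})\le\gamma N_u/\varepsilon. \tag{2}$$

**Products of martingales.** Fix a policy, and let $t$ count its setups and plays. Before the first setup of arm $i$, put $Y_i(t)=m(o_i)$ and $N_i(t)=(1-d_i)k(o_i)\le m(o_i)$. If that setup ends the game, both become zero. Otherwise they are from then on the arm's current values of $w$ and $N$.

Let $r_i(t)$ be the reward from arm $i$ at step $t$. Both $N_i(t)$ and $Y_i(t)+\sum_{t'<t}r_i(t')$ are martingales, and each step affects only one arm. So for $i\ne j$,
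$$Y_i(t)Y_j(t)\qquad\text{and}\qquad N_i(t)Y_j(t)+\sum_{t'<t}N_i(t')r_j(t') \tag{3}$$
are nonnegative martingales starting at no more than $m(o_i)m(o_j)$.

**Finishing stages.** Let $\pi$ be a deterministic optimal policy. The policy $\pi'$ simulates $\pi$ on the same trajectories, but makes all pending plays before leaving an arm. When $\pi$ later requests a play already made, $\pi'$ supplies the recorded outcome.

When $\pi$ begins a visit, $\pi'$ first works out from its records whether that visit would request a new play if the setup did not end the game. If so, $\pi'$ makes a real setup, whose outcome also serves as that of $\pi$'s setup. If not, it simulates the setup by a private coin and quits if the simulated game ends. Every real visit begins a new stage, so each arm receives at most $J$ visits.

To compare the policies, let $\pi$ run to its own conclusion even if $\pi'$ has ended earlier. Every setup of $\pi'$ is a setup of $\pi$. Every play of $\pi'$ is made by $\pi$ or is pending when $\pi$ finishes. By (2), $C(\pi')\le C(\pi)+\gamma M$.

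Suppose $\pi'$ misses a reward that $\pi$ collects from arm $j$ at step $t$. Then $\pi'$ was ended by a play that is still pending for $\pi$. That play belongs to an arm $i\ne j$, since otherwise $\pi'$ would have made every play of $j$. Conditioning on $\pi$'s history and using (2) and (3),
$$R(\pi)-R(\pi')\le\frac\gamma\varepsilon\sum_{i\ne j}\mathbb E\sum_tN_i(t)r_j(t)\le\frac{\gamma M^2}{\varepsilon}.$$
The total loss is at most $\gamma M+\gamma M^2/\varepsilon\le\varepsilon$.

**Extreme masses.** Now define $Y$ for $\pi'$. The first time $\pi'$ would finish a visit to an arm $i$ in a state with $m(s)>\Lambda$, play that arm as long as possible and then quit.

Since $w-k\ge0$ solves (1) at price zero, this continuation earns $g_0(s)$. By Lemma 1, that is at least the arm's expected future contribution under $\pi'$. The other arms would have contributed at most
$$\sum_{j\ne i}Y_j\le \frac{Y_i}{\Lambda}\sum_{j\ne i}Y_j .$$
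By (3), the expected loss is at most $M^2/\Lambda=\varepsilon$.

Finally, ghost any arm left in a state with $m(s)\le a_i$. There $G_0(s)=0$, so nothing is lost. Initial states already satisfy $a_i<m(o_i)\le M\le\Lambda$. ∎

## C Optimizing over Boundedly Many Visits

*Proof of Proposition 4.* In this proof, *bounded* means bounded by a function of $\varepsilon$ alone. Put $\eta=\varepsilon/(2J+1)$.

**The game of visits.** A *real node* of level $j\le J$ is a pair $v=(s,j)$ with $a_i<m(s)\le\Lambda$. Its mass is $m(v)=m(s)$. The player starts with the nodes $(o_i,1)$.

An *action* at $v$ is a visit from $s$ under a randomized stopping rule. It uses up $v$ and has an expected net payoff $\rho$. It ends the game with probability $e$, leaves a *child* $v'=(s',j+1)$ with probability $p_{v'}$, and otherwise abandons the arm.

Call this game $I_{J+1}$. Its policies can be played in the lean instance. By backward induction, its optimum is at least the value of any policy of the form in Proposition 3.

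The expected reward of a visit plus the expected mass it leaves is at most $m(v)$. Its expected cost is at most $a_i+(1-d_i)k(s)\le2m(v)$, and at least $\varepsilon e$. Therefore
$$\rho^++\sum_{v'}p_{v'}m(v')\le m(v),\qquad \rho\ge-2m(v),\qquad e\le2m(v)/\varepsilon. \tag{4}$$

Actions have a linear description. Let $x_{s'}\ge0$ be the expected number of plays in $s'$, and $y_{s'}\ge0$ the probability of leaving the child $(s',j+1)$. These vanish where the play or child is not permitted, and satisfy
$$x_{s'}+y_{s'}\le(1-d_i)\mathbf 1\{s'=s\}+\sum_{s''}x_{s''}P(s'',s'). \tag{5}$$
Conversely, given a solution, divide $x_{s'}$ and $y_{s'}$ by the right side. Use these as the probabilities of playing and of leaving a child on arrival at $s'$. This rule realizes the solution, because the flow equations of a transient chain have a unique solution. Both $\rho$ and $e$ are affine in $x$.

**Standard nodes.** For $j=J,\dots,1$ we construct a number $\delta_j>0$ and a set $\mathcal S_j$ of *standard nodes*. Each has a finite list of actions, with children in $\mathcal S_{j+1}$. We start from $\mathcal S_{J+1}=\emptyset$ and $\delta_{J+1}=1$. The sizes of the sets and lists, and $1/\delta_j$, will be bounded.

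The *worth* $\mu(\nu)$ of a standard node is the maximum of $\rho^++\sum_{\nu'}p_{\nu'}\mu(\nu')$ over its actions. Each real node $v$ of level $j$ receives a type $\tau(v)$ and a probability $\phi(v)$ with
$$\mu(\tau(v))\le\Lambda,\qquad\phi(v)\mu(\tau(v))\le m(v),\qquad\phi(v)\le m(v)/\delta_j^2. \tag{6}$$
The set $\mathcal S_j$ consists of the types that occur.

In the game $I_j$, a real node $v$ of level $j$ is replaced as soon as it appears. It becomes $\tau(v)$ with probability $\phi(v)$ and vanishes otherwise. Each $I_j$ is a finite-horizon decision process whose state is the collection of nodes present.

In these games, let $W_i$ be the mass or worth of arm $i$'s current node, or zero if it has none. By (4) and (6), $W_i$ plus the positive parts of the arm's past payoffs is a supermartingale. So $W_i$ bounds the arm's expected future payoff. As in (3), $W_iW_{i'}$ is a supermartingale for $i\ne i'$.

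**Claim.** *Level $j$ can be constructed so that $\mathrm{OPT}(I_j)\ge\mathrm{OPT}(I_{j+1})-\eta$, and so that any policy for $I_j$ can be implemented in $I_{j+1}$ with loss at most $\eta$.*

*Parameters.* In $I_{j+1}$, an action at a real node $v$ of level $j$ is summarized by the vector $(\rho,e,(p_\nu)_{\nu\in\mathcal S_{j+1}})$, where $p_\nu=\sum_{v':\tau(v')=\nu}p_{v'}\phi(v')$. By (4) and (6),
$$\rho^++\sum_\nu p_\nu\mu(\nu)\le m(v),\qquad\sum_\nu p_\nu\le m(v)/\delta_{j+1}^2. \tag{7}$$

Let $H=|\mathcal S_{j+1}|+1$ and $L=2/\varepsilon+1+1/\delta_{j+1}^2$. Let $\xi$ be the largest reciprocal of an integer with
$$\xi\big(M+H(M\Lambda+M^2)\big)\le\eta .$$
Let $Z$ be the set of vectors $(\rho,e,p)$ with coordinates in $\xi\mathbb Z$ such that $|\rho|\le3$, $e\ge0$, $p\ge0$ and $e+\sum p_\nu\le L$. Let $\delta=\delta_j$ be the largest reciprocal of an integer with $\delta L\le1$ and
$$2^{|Z|+1}\sqrt{\delta M}+\delta(1+L)M\le\eta. \tag{8}$$
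Call $v$ *small* if $m(v)\le\delta^2$, and *large* otherwise. Put $h(v)=\xi\min\{m(v),\delta^2\}$.

*Rounding.* A vector $(\rho',e',p')$ of multiples of $h(v)$ is *available* at $v$ if $e'+\sum p'_\nu\le1$ and some action within $h(v)$ of it in every coordinate satisfies
$$\rho'\le\rho,\qquad e'\ge e,\qquad 0\le p'\le p .$$
By (5), availability is a linear feasibility problem. There are boundedly many candidates to test. At a small node they lie in $m(v)Z$, and at a large node they lie on a fixed grid with $|\rho'|\le3\Lambda$.

Rounding $\rho$ and $p$ down and $e$ up turns any action into an available vector. Only the probability constraint needs checking. At a small node it follows from $\delta^2L\le1$. At a large node, $1-\sum p'_\nu$ is a multiple of $h(v)$ that is at least $e$, hence at least $e'$.

Let $\hat I$ be $I_{j+1}$ with the available vectors as its level-$j$ actions. These still satisfy (7). A policy for $\hat I$ can be implemented in $I_{j+1}$ without loss: take the witnessing action, discard children to lower $p$ to $p'$, and quit on childless outcomes often enough to raise $e$ to $e'$.

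Conversely, imitate an optimal Markov policy for $I_{j+1}$ by rounding its level-$j$ actions. Couple the outcomes so that they differ with probability at most $H\xi m(v)$, and quit if they do. Rounding the payoff at a node of arm $i$ loses at most $\xi m(v)$. A disagreement forfeits at most $\Lambda+\sum_{i'\ne i}W_{i'}$. Each arm acts at most once at level $j$, so optional stopping bounds the total loss by $\xi M+H\xi(M\Lambda+M^2)\le\eta$.

*Types.* For large $v$, let $\tau(v)$ have the available vectors as its actions, and put $\phi(v)=1$.

For small $v$, the available vectors are $m(v)T$ for some $T\subseteq Z$. Let $\tau(v)$ be the *$T$-unit*, the node with actions $\delta T$, and put $\phi(v)=m(v)/\delta$. These actions are valid because $\delta L\le1$. Units are kept distinct from large types.

By (7), a large type has worth at most $m(v)$ and a unit has worth at most $\delta$. This proves (6).

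A policy for $\hat I$ can be run in $I_j$ with the same value. Hide from it which small nodes became units. When it chooses $m(v)z$, apply $\delta z$ to the unit if there is one, and otherwise report that the arm was abandoned. Since $\phi(v)\delta=m(v)$, the expected payoff and outcome law are correct. This proves the first half of the claim.

*Bundling.* For the second half, it suffices to implement a policy for $I_j$ in $\hat I$. Only units need attention. Keep one pool for each $T$. When a small node $v$ appears, put it in its pool, and with probability $\phi(v)$ announce a new unit to the policy.

Suppose the policy applies $\delta z$ to a $T$-unit, where $z=(\rho,e,p)$. Remove nodes from that pool until their total mass $b$ exceeds $\delta-\delta^2$ or the pool is empty. Then $b\le\delta$. Let their masses be $m_1,m_2,\dots$. Apply $m_1z,m_2z,\dots$ in turn, stopping at the first *hit*, meaning an end or a child. Discard the rest of the bundle.

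Write $\chi=e+\sum p_\nu\le L$. The bundle has exactly the expected payoff and outcome law of $\delta'z$, where
$$\delta'=\sum_l m_l\prod_{l'<l}(1-m_{l'}\chi)\ \in\ [\,b-\delta^2L,\ b\,].$$
If there was no hit, invent one with conditional probability $(\delta-\delta')\chi/(1-\delta'\chi)\le1$, distributed in proportion to $(e,p)$. On an invented end, quit. An invented child is a ghost, and it and its descendants are simulated privately.

The policy now sees exactly the law of $I_j$. The expected loss from this unit, including all payoffs of any ghost it creates, is at most
$$(\delta-\delta')\Big(\rho^++\sum_\nu p_\nu\mu(\nu)\Big)\le\delta-\delta'\le(\delta-b)+\delta^2L. \tag{9}$$

Let $A_T(t)$ be the mass added to pool $T$ by time $t$, and $U_T(t)$ the number of $T$-units announced. Consider the last bundle with $b\le\delta-\delta^2$, if any. It empties the pool, so at that time $t$ at most $U_T(t)$ bundles have together used mass $A_T(t)$. Every later bundle has $\delta-b<\delta^2$. Hence
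$$\sum_{\text{bundles from }T}(\delta-b)\le\delta^2U_T(\infty)+\max_{t\ge0}\big(\delta U_T(t)-A_T(t)\big).$$

The process $\delta U_T-A_T$ is a martingale starting at zero, and a node $v$ adds variance at most $\delta m(v)$. By (4), $\mathbb E\sum_TA_T(\infty)\le M$. Doob's inequality therefore bounds the expected maximum by $2\sqrt{\delta M}$. The expected total number of units is at most $M/\delta$. Summing (9) over all pools gives at most the left side of (8). The claim follows.

**Solving the last game.** The initial number $X$ of nodes in $I_1$ is a sum of independent indicators, with mean at most $\bar x=M/\delta_1^2$. Let $n_0=\lceil\Lambda(\bar x+\bar x^2)/\eta\rceil$, and quit if $X>n_0$. This loses at most $\Lambda\,\mathbb EX^2/n_0\le\eta$. Otherwise the game has bounded size, and we solve it by backward induction.

The value $v_1$ of this policy can be computed exactly. Add the arms one at a time, tracking the probabilities of the boundedly many initial collections with at most $n_0$ nodes. By the claim, $v_1\ge\mathrm{OPT}(I_{J+1})-(J+1)\eta$. Implementing the policy through the $J$ levels earns at least
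$$v=v_1-J\eta\ \ge\ \mathrm{OPT}(I_{J+1})-\varepsilon .$$

The construction solves boundedly many linear programs of polynomial size per state. Each of the $J$ simulations handles at most $nJ$ actions. The scheme is therefore efficient. ∎

## D The Cost Problem

Number the arms in sweep order, and draw their trajectories in advance. Let $p_i(\theta)$ be the probability that the $\theta$-prefix of arm $i$ ends the game. It is nondecreasing in $\theta$. Put
$$S_i(\theta)=\prod_{i'<i}\big(1-p_{i'}(\theta)\big),\qquad S(\theta)=\prod_{i}\big(1-p_i(\theta)\big).$$

An open arm's $\theta$-prefix is the optimal run of Lemma 1 at $\lambda=-\theta$. So its setup cost plus the expected cost of its prefix is at most $\theta p_i(\theta)$. Likewise, from any point in the prefix, the expected cost of the remaining plays is at most $\theta$ times their probability of ending the game.

For integers $h$, define
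$$b(2^h)=\sum_{l\le h}2^{(l-h)/2}\,2^lS(2^{l-1}).$$

**Lemma 4.** *For $\theta=2^h$ and $Q\in[0,1]$,*
$$\sum_{i\text{ open at }\theta}a_i\min\{Q,S_i(\theta)\}\le4\theta Q+b(\theta).$$

*Proof.* Arms with $\sigma_i=0$ have $a_i=0$. Put any other open arm in class $l\le h$ if $2^{l-1}\le\sigma_i<2^l$. Write $p_i=p_i(\theta)$. An arm in class $l$ has $a_i\le2^lp_i(2^l)\le2^lp_i$. The arms preceding its class are those open at $2^{l-1}$, so
$$S_i(\theta)\le S(2^{l-1})\prod_{i'<i\text{ in class }l}(1-p_{i'}).$$
Using $p\le2(1-\sqrt{1-p})$ and telescoping,
$$\sum_{i\text{ in class }l}a_i\sqrt{S_i(\theta)}\le2^{l+1}\sqrt{S(2^{l-1})}.$$
Since $\min\{Q,S_i\}\le\sqrt{QS_i}$, the sum in the lemma is at most
$$\sum_{l\le h}2^{l+1}\sqrt{Q\,S(2^{l-1})}\le\sum_{l\le h}2^{(l-h)/2}\big(2^hQ+2^lS(2^{l-1})\big).$$
Finally, $\sum_{t\ge0}2^{-t/2}<4$. ∎

*Proof of Theorem 2.* **Implementation.** Each strike price is the ratio of an expected cost to an ending probability under some stationary deterministic stopping rule. By Cramer's rule, all positive strike prices lie in $(2^{-B},2^B)$ for some $B$ polynomial in the input length. There are thus polynomially many phases.

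The $\theta_0$-prefixes are also the $\theta$-prefixes for every smaller $\theta>0$, so the first sweep is free. The last prefixes are entire trajectories, so the policy ends the game.

To form phase problem $j$, delete the arms not open at $\theta_{j+1}$ and declare states with $\sigma(s)\ge\theta_{j+1}$ dead. Give each play the reward $5\theta_{j+1}q(s)$. Expected cost including the quitting penalty is then $5\theta_{j+1}-(R-C)$, and $R\le5\theta_{j+1}$. Theorem 1 with accuracy $2^{-K}/5$ gives error at most $\theta_j$.

**The cost of a phase.** Fix the residue. Phase $j$ is reached exactly when no $\theta_j$-prefix ends the game, an event of probability $S(\theta_j)$. Let $\Phi_j$ be the expectation of the phase problem's optimum times the indicator of this event. Let $Q$ be the probability that the phase is reached and its policy quits.

The plays of the following sweep cost at most $\theta_{j+1}Q$ in expectation. The sweep reaches arm $i$ only if the phase policy quit and no earlier arm's prefix ends the game. This has probability at most $\min\{Q,S_i(\theta_{j+1})\}$. By Lemma 4, the sweep's setups cost at most $4\theta_{j+1}Q+b(\theta_{j+1})$.

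The quitting penalty accounts for $5\theta_{j+1}Q$. The expected cost of the phase and its sweep is therefore at most
$$\Phi_j+\theta_jS(\theta_j)+b(\theta_{j+1}). \tag{10}$$

**Comparison with the optimum.** Let $\pi^*$ be optimal, and put $F(\theta)=\Pr(\kappa^*\ge\theta)$ under $\pi^*$. Note that $S(\theta)\le F(\theta)$. A play is in *band $j$* if $\theta_j\le\kappa<\theta_{j+1}$, and a setup belongs to the band of the play that follows it. Let $C_j$ be the expected cost that $\pi^*$ incurs in band $j$. Then $\sum_jC_j\le C(\pi^*)$.

One policy for the phase problem simulates $\pi^*$ from the beginning. It replays the recorded $\theta_j$-prefixes, makes the plays of band $j$ for real, and simulates later plays privately. It quits only when a simulated play ends the game, that is, when $\kappa^*\ge\theta_{j+1}$.

This policy needs a setup for each visit of $\pi^*$ that contains a play of band $j$. Such a visit either begins in band $j$ or crosses the end of a nonempty $\theta_j$-prefix. The latter happens at most once per arm. All costs are nonnegative, so
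$$\Phi_j\le C_j+S(\theta_j)\sum_{i\text{ open at }\theta_j}a_i+5\theta_{j+1}F(\theta_{j+1}). \tag{11}$$
By Lemma 4 with $Q=S(\theta_j)$, the middle term is at most $4\theta_jS(\theta_j)+b(\theta_j)$.

Combining (10) and (11), our expected cost for this residue is at most
$$C(\pi^*)+\sum_j\big(10\,\theta_jF(\theta_j)+2b(\theta_j)\big).$$
By Lemma 3,
$$\sum_{h\in\mathbb Z}2^hF(2^h)\le2\,\mathbb E\kappa^*\le2C(\pi^*),\qquad \sum_{h\in\mathbb Z}b(2^h)\le8\sum_{l\in\mathbb Z}2^lS(2^l)\le16\,C(\pi^*).$$
Each power of two is among the $\theta_j$ with probability at most $1/K$. Averaging over the residue, our expected cost is at most $(1+52/K)\,C(\pi^*)\le(1+\varepsilon)C(\pi^*)$. ∎
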